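\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dir}{dir}
\newcommand{\IntR}{\operatorname{Int}^{\mathrm R}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\Kb}{\overline K}
\newcommand{\Db}{\overline D}
\newcommand{\Rb}{\overline R}

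\title{Pr\"ufer Rings of Integer-Valued Functions on Arbitrary Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every domain $D$ and every subset $E$ of its field of fractions, we determine when the ring $\IntR(E,D)$ of integer-valued rational functions is a Pr\"ufer domain. We do the same for the ring $\Int(E,D)$ of integer-valued polynomials. Both answers are finite covering conditions on $E$. They come from one criterion that applies to every integrally closed ring between a Pr\"ufer domain and its rational function field. For a valuation domain $V$ and any $E$, we also compute the Picard group of $\IntR(E,V)$, decide when this ring is B\'ezout, and describe its maximal ideals.
\end{abstract}

\section{Introduction}

Rings of functions with integral values are a main source of non-Noetherian Pr\"ufer domains. The ring of integer-valued polynomials on $\Z$ is one example, and the rings of $p$-adic rational functions studied by Kochen \cite{Kochen} are another. Such a ring depends on a domain and on a set where the functions must take values in that domain. We want to know which domains and which sets produce a Pr\"ufer domain.

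\begin{definition}
Let $D$ be a domain with field of fractions $K$, and let $E$ be a nonempty subset of $K$. The rings of \textbf{integer-valued rational functions} and of \textbf{integer-valued polynomials} on $E$ are
\[
\IntR(E,D)=\{\varphi\in K(x)\mid \varphi(E)\subseteq D\},\qquad \Int(E,D)=\IntR(E,D)\cap K[x].
\]
We omit $E$ from the notation when $E=D$.
\end{definition}

\begin{remark}\label{Rem:Trivial}
Evaluation at a point of $E$ maps both rings onto $D$, so neither is Pr\"ufer unless $D$ is. Suppose that $D$ is Pr\"ufer. Both rings are then integrally closed in $K(x)$, so each one either equals $D$ or has field of fractions $K(x)$. Only the second case is of interest. For polynomials, this case occurs exactly when $cE\subseteq D$ for some $c\in K^\times$, since a suitable multiple of the leading coefficient of a nonconstant element makes every point of $E$ integral over $D$. We may therefore assume $E\subseteq D$ when discussing $\Int(E,D)$.
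\end{remark}

The domains with $\Int(D)$ Pr\"ufer were classified by Loper \cite{Loper98}; see also \cite{CCF}. Subsets have been harder. Over a valuation domain $V$, Cahen, Chabert and Loper showed that $\Int(E,V)$ is Pr\"ufer when $E$ is precompact \cite{CCL}, and Loper and Werner showed that the converse fails \cite{LW16}. Peruginelli settled the case where $V$ has rank one \cite{Peruginelli}. The integrally closed rings between $\Z[x]$ and $\Q[x]$ were classified in \cite{LT}. To our knowledge, the problem for an arbitrary pair $(E,D)$ has remained open.

For rational functions, Loper \cite{Loper94} and Cahen and Loper \cite{CL} gave conditions on $D$ that make $\IntR(E,D)$ Pr\"ufer for all $E$. Liu \cite{Liu22} found further such conditions, and determined when $\IntR(V)$ is Pr\"ufer and when it is B\'ezout. The same paper observes that the answer changes with $E$, and leaves general subsets open.

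Our answers are phrased with balls. We write $\Kb$ for an algebraic closure of $K$ and $\Db$ for the integral closure of $D$ in $\Kb$.

\begin{definition}\label{Def:Cover}
A \textbf{ball} of a valuation domain $V$ is a set $a+cV$, where $a$ and $c\neq0$ lie in its field of fractions. A \textbf{finite cover} of $E$ is a finite family of pairs $(a_j,c_j)\in\Kb\times\Kb^\times$ such that
\[
E\subseteq\bigcup_j\,(a_j+c_j\Db_\n)\qquad\text{for every maximal ideal $\n$ of $\Db$.}
\]
\end{definition}

For $E\subseteq D$, we prove that $\Int(E,D)$ is Pr\"ufer if and only if $D$ is Pr\"ufer and, for every nonzero prime $\p$ of $\Db$ and every ball $B$ of $\Db_\p$, some finite cover of $E$ has no member $a_j+c_j\Db_\p$ that contains $B$ (Theorem \ref{Thm:Polynomials}). This weakens precompactness: the balls need not be small, but they must be able to avoid containing any one prescribed ball. The criterion for $\IntR(E,D)$ is similar, except that we may first move the point at infinity by a fractional linear transformation (Theorem \ref{Thm:Rational}).

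Over a valuation domain $V$ we can say much more. Call a ball full if $E$ accumulates at it from every direction, in the sense of Definition \ref{Def:Full}. If the residue field is algebraically closed, then full balls are the only obstruction to $\IntR(E,V)$ being Pr\"ufer, and even B\'ezout. If it is not, then
\[
\Pic(\IntR(E,V))\cong\bigoplus_{B\text{ full}}\Z/d\Z,
\]
where $d$ is the greatest common divisor of the degrees of the polynomials without roots over the residue field (Theorem \ref{Thm:Local}).

Section 2 treats valuation domains. There we find all principal ideals of $\IntR(E,V)$, and from them the Picard group and the maximal ideals. Section 3, which does not depend on Section 2, proves the general Pr\"ufer criterion and applies it to rational functions and to polynomials.

\section{Integer-valued rational functions on subsets of valued fields}

Throughout this section, $V$ is a valuation domain that is not a field. We write $K$ for its field of fractions, $\m$ for its maximal ideal, $k$ for its residue field, $v$ for its valuation, and $\Gamma$ for its value group, with divisible hull $\Q\Gamma$. A bar over an element denotes its residue. We fix a nonempty set $E\subseteq K$ and put $R=\IntR(E,V)$.

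The known classification concerns $E=V$. We will recover it in Corollary \ref{Cor:Whole} and do not use it in the proofs.

\begin{theorem}\cite{Loper94,CL,Liu22}\label{Thm:Known}
The ring $\IntR(V)$ is Pr\"ufer if and only if $\m$ is principal or $k$ is not algebraically closed. It is B\'ezout if and only if $\m$ is principal or there are two nonconstant polynomials over $k$ of coprime degrees without roots in $k$.
\end{theorem}

\begin{definition}
Let $d\geq0$ be the generator of the subgroup of $\Z$ generated by the degrees of the polynomials over $k$ that have no root in $k$.
\end{definition}

\begin{remark}
We have $d=0$ exactly when $k$ is algebraically closed. We have $d=1$ exactly when there are two polynomials as in Theorem \ref{Thm:Known}, because the degrees in question are closed under addition. In all other cases $d$ is a prime. Indeed, if a prime $\ell$ divides $d\neq 0$, then every finite Galois group over $k$ equals its Sylow $\ell$-subgroup. So $k$ has an extension of degree $\ell$, which is Galois or purely inseparable.
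\end{remark}

By a \textbf{fractional ideal} we mean in this section a nonzero finitely generated $R$-submodule of $K(x)$. All fractional ideals are invertible if and only if $R$ is a Pr\"ufer domain with field of fractions $K(x)$.

For $a\in K$ and $\gamma\in\Q\Gamma$, we use the monomial valuation of $K(x)$ given by
\[
v_{a,\gamma}\Big(\sum_j a_j(x-a)^j\Big)=\min_j\,\big(v(a_j)+j\gamma\big).
\]
Two of these, $v_{a,\gamma}$ and $v_{a',\gamma'}$, agree exactly when $\gamma=\gamma'$ and $v(a-a')\geq\gamma$. The residue field of $v_{a,\gamma}$ is a rational function field $k(w)$. Here $w$ is the residue of $(x-a)^n/c$, where $n$ is the order of $\gamma$ modulo $\Gamma$ and $v(c)=n\gamma$.

For a ball $B=a+cV$, put $y=(x-a)/c$ and $v_B=v_{a,v(c)}$. The residue field of $v_B$ is $k(\bar y)$, the function field of a projective line over $k$. Another choice of $a$ and $c$ changes $\bar y$ by an affine substitution, which affects nothing below.

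\begin{definition}\label{Def:Full}
The \textbf{directions} at $B$ are the points of $\PP^1(k)=k\cup\{\infty\}$. For $e\in K$, we set $\dir_B(e)=\overline{y(e)}$ if $e\in B$, and $\dir_B(e)=\infty$ otherwise. For $\xi\in k$ put $y_\xi=y-u$, where $u\in V$ lifts $\xi$, and put $y_\infty=1/y$.

We say that $E$ \textbf{approaches $B$ from $\xi$} if for every $\varepsilon\in\Gamma$ with $\varepsilon>0$ there is $e\in E$ with
\[
0<v(y_\xi(e))<\varepsilon.
\]
The ball $B$ is \textbf{full} if $E$ approaches it from every direction.
\end{definition}

\begin{remark}
If $E$ approaches a ball from some direction, then $\Gamma$ has no least positive element. The condition then holds for all positive $\varepsilon\in\Q\Gamma$ and does not depend on the lift $u$. In particular, no ball is full when $\m$ is principal.
\end{remark}

For $\varphi\in K(x)^\times$, let $\ord_\xi(\varphi)$ be the order at $\xi$ of the residue of $\varphi/b$, where $b\in K$ has value $v_B(\varphi)$. Let $A$ be the ring of elements of $k(\bar y)$ that have no pole in $\PP^1(k)$. The formula in the next lemma is a form of the calculus of minimum valuation functions and local polynomials in \cite{Liu22}.

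\begin{lemma}\label{Lem:Slope}
Let $\varphi\in K(x)^\times$, and let $\xi$ be a direction at $B$. There is a positive $\varepsilon\in\Q\Gamma$ such that
\[
v(\varphi(e))=v_B(\varphi)+\ord_\xi(\varphi)\,v(y_\xi(e))\qquad\text{whenever }0<v(y_\xi(e))<\varepsilon.
\]
If $B$ is full and $\varphi\in R$, then $v_B(\varphi)\geq0$ and the residue of $\varphi$ lies in $A$.
\end{lemma}

\begin{proof}
Both sides of the formula are additive in $\varphi$, and it holds for constants. So we may take $\varphi$ to be a polynomial in $y_\xi$ over $V$ with some unit coefficient. The first unit coefficient occurs in degree $\ord_\xi(\varphi)$. When $v(y_\xi(e))$ is positive and small enough, this term has strictly smaller value than the others. This proves the formula.

If $B$ is full, we can take $e\in E$ with $v(y_\xi(e))$ as small as we like. Then $v(\varphi(e))\geq0$ forces $v_B(\varphi)\geq0$. If $v_B(\varphi)=0$, it also forces $\ord_\xi(\varphi)\geq0$ for every $\xi$.
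\end{proof}

Each full ball gives an invariant of fractional ideals.

\begin{definition}
Let $I=(\varphi_1,\dots,\varphi_m)$ be a fractional ideal, and let $B$ be a ball. Divide the generators by an element of $K$ so that $\min_i v_B(\varphi_i)=0$. Their residues define a morphism
\[
\Phi_B=(\bar\varphi_1:\dots:\bar\varphi_m)\colon\PP^1_k\to\PP^{m-1}_k.
\]
Its degree is the common degree of coprime binary forms that represent it. If $B$ is full, the \textbf{degree of $I$ at $B$}, written $\deg_B(I)$, is the class of this number in $\Z/d\Z$.
\end{definition}

\begin{lemma}\label{Lem:Degree}
For a full ball $B$, the class $\deg_B(I)$ depends only on $I$. It vanishes if $I$ is principal, and $\deg_B(IJ)=\deg_B(I)+\deg_B(J)$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:Slope}, $\min_i v_B(\varphi_i)$ is the least value of $v_B$ on $I$, and we scale $I$ so that it is zero. By the same lemma, $\sum_i A\bar\varphi_i$ is the $A$-module generated by the residues of all elements of $I$. Hence, for each $\xi\in\PP^1(k)$, the integer $\min_i\ord_\xi(\bar\varphi_i)$ depends only on $I$. It is additive under products of ideals. Now
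\[
\deg\Phi_B=-\sum_Q\,[k(Q):k]\,\min_i\ord_Q(\bar\varphi_i),
\]
where $Q$ runs over the closed points of $\PP^1_k$. The points that are not rational have degree divisible by $d$, so
\begin{equation}\label{Eq:Degree}
\deg_B(I)=-\sum_{\xi\in\PP^1(k)}\min_i\ord_\xi(\bar\varphi_i)\pmod d.
\end{equation}
This proves independence and additivity. With one generator, $\Phi_B$ is constant.
\end{proof}

We will show that these degrees are the only obstructions to being principal. A generator will be built from its residues, one ball at a time. Call a function $\lambda\colon\PP^1(k)\to k^m$ \textbf{realizable at $B$} if there is $\mathbf r\in R^m$ with $\overline{\mathbf r(e)}=\lambda(\dir_B(e))$ for all $e\in E$. For $\lambda\in k^m$ and $P\in\PP^{m-1}(k)$, the condition $\lambda\cdot P\neq0$ has its evident meaning.

\begin{lemma}\label{Lem:OneBall}
Let $B$ be a ball and $\Phi\colon\PP^1_k\to\PP^{m-1}_k$ a morphism. If $B$ is full, assume that $\deg\Phi\in d\Z$. Let $\lambda_0\in k^m$ satisfy $\lambda_0\cdot\Phi(\infty)\neq0$. Then there is a function $\lambda$, realizable at $B$, such that $\lambda(\infty)=\lambda_0$ and $\lambda(\xi)\cdot\Phi(\xi)\neq0$ for all $\xi\in\PP^1(k)$.
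\end{lemma}

\begin{proof}
Suppose first that $B$ is full. An element of $A$ is a quotient $g_1/g_2$, where $g_2\in k[\bar y]$ is monic without roots in $k$ and $\deg g_1\leq\deg g_2$. Lifting both polynomials to $V[y]$ with the same degrees shows that it is realizable at $B$.

Since $\deg\Phi\in d\Z$, there is a quotient of binary forms without zeros in $\PP^1(k)$ whose degree is $\deg\Phi$. Dividing by it, we represent $\Phi$ by a vector $\mathbf g\in A^m$ whose entries have no common zero in $\PP^1(k)$. These entries generate the unit ideal of $A$. For $d=0$ they are constants. For $d\neq0$ we use the classical argument of \cite{Roquette}: there is a form $N$ of positive degree over $k$ in $m$ variables with only the trivial zero, and $N(\mathbf g)$ is a unit of $A$. Choose $\mu\in A^m$ with $\mu\cdot\mathbf g=1$, and set
\begin{equation}\label{Eq:Lambda}
\lambda=\lambda_0+\big(\lambda_0\cdot\mathbf g(\infty)-\lambda_0\cdot\mathbf g\big)\mu.
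\end{equation}
Then $\lambda(\infty)=\lambda_0$, and $\lambda\cdot\mathbf g$ is the nonzero constant $\lambda_0\cdot\mathbf g(\infty)$.

Now suppose that $E$ does not approach $B$ from $\xi_0$, and put $t=y_{\xi_0}$. There is a nonzero $\tau\in\m$ such that each $e\in E$ has either $v(t(e))\geq v(\tau)$ or $1/t(e)\in V$. The first case is the case $\dir_B(e)=\xi_0$. As in \cite{CL}, such a gap yields integer-valued functions, namely
\[
\frac{\tau}{t^2+\tau}\qquad\text{and}\qquad\frac{t^2}{t^3+\tau}.
\]
Their residues at $e$ are $1$ and $0$ in the first case, and $0$ and $\overline{1/t(e)}$ in the second. So any function that is a polynomial in $1/\bar t$ away from $\xi_0$ is realizable, whatever its value at $\xi_0$.

Away from $\xi_0$, represent $\Phi$ by a vector $\mathbf g$ of coprime elements of $k[1/\bar t\,]$, and choose $\mu$ over this ring with $\mu\cdot\mathbf g=1$. If $\xi_0=\infty$, take $\lambda=\mu$ away from $\infty$ and $\lambda(\infty)=\lambda_0$. Otherwise, define $\lambda$ by \eqref{Eq:Lambda} away from $\xi_0$, and let $\lambda(\xi_0)$ be any vector with $\lambda(\xi_0)\cdot\Phi(\xi_0)\neq0$.
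\end{proof}

For a nonzero $\mathbf a\in K^m$, let $v(\mathbf a)$ be the least value of its entries, and let $[\mathbf a]\in\PP^{m-1}(k)$ be its reduction. The next lemma says that the reduction of a vector of polynomials changes only at finitely many places.

\begin{lemma}\label{Lem:Tree}
Let $\mathbf f=(f_1,\dots,f_m)$ consist of nonzero polynomials over $K$ with no common factor. Then $\Phi_B$ is constant for all but finitely many balls $B$. Moreover, there are $\gamma_1<\dots<\gamma_n$ in $\Q\Gamma$ and maps $P_0,\dots,P_n\colon K\to\PP^{m-1}(k)$ with the following properties.
\begin{enumerate}
\item $P_0$ is constant, and $P_n(e)=[\mathbf f(e)]$.
\item For $i\geq1$, we have $P_i=P_{i-1}$ outside finitely many sets of the form $B=\{e\mid v(e-a)\geq\gamma_i\}$.
\item On each of these sets, $P_{i-1}=\Phi_B(\infty)$ and $P_i=\Phi_B\circ\dir_B$ if $\gamma_i\in\Gamma$, while $P_i$ is constant if $\gamma_i\notin\Gamma$.
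\end{enumerate}
\end{lemma}

\begin{proof}
For $e\in K$, expand $\mathbf f=\sum_j\mathbf a_j(x-e)^j$. For $\gamma\in\Q\Gamma$, let $J(e,\gamma)$ be the set of indices at which $v(\mathbf a_j)+j\gamma$ is least. The reduction of $(f_1:\dots:f_m)$ at $v_{e,\gamma}$ is represented by
\begin{equation}\label{Eq:Reduction}
\sum_{j\in J(e,\gamma)}\mathbf b_j\,w^{n_j},
\end{equation}
where $\mathbf b_j\in k^m$ represents $[\mathbf a_j]$ and the exponents $n_j$ increase strictly with $j$. This reduction is a point of $\PP^{m-1}(k)$ exactly when the points $[\mathbf a_j]$ with $j\in J(e,\gamma)$ coincide. If they do not, call $v_{e,\gamma}$ a vertex.

At a vertex, some quotient $f_i/f_l$ has a residue that is transcendental over $k$. The vertex then extends the Gauss valuation of $K(f_i/f_l)$ to the finite extension $K(x)$. So there are only finitely many vertices, which proves the first assertion. Let $\gamma_1<\dots<\gamma_n$ be the values of $\gamma$ that occur in vertices, and put $\gamma_0=-\infty$ and $\gamma_{n+1}=\infty$.

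Fix $e$. The set $J(e,\gamma)$ is a singleton for all but finitely many $\gamma$. For any $\gamma$, its largest element is the unique minimizing index just below $\gamma$, and its smallest element is the unique minimizing index just above $\gamma$. Hence the reduction is the same point $P_i(e)$ for all $\gamma$ with $\gamma_i<\gamma<\gamma_{i+1}$, and
\[
P_{i-1}(e)=[\mathbf a_{\max J(e,\gamma_i)}],\qquad P_i(e)=[\mathbf a_{\min J(e,\gamma_i)}].
\]
For very negative $\gamma$ only the top coefficient contributes, and it does not depend on $e$. For very large $\gamma$ only $\mathbf a_0=\mathbf f(e)\neq0$ contributes. This gives (1). We also get (2), with the sets $B$ belonging to the vertices $v_{a,\gamma_i}$.

Let $e$ lie in such a set $B$. If $\gamma_i\in\Gamma$, take $y=(x-e)/c$. Then \eqref{Eq:Reduction} represents $\Phi_B$. Its highest and lowest terms give the values of $\Phi_B$ at $\infty$ and at $0=\dir_B(e)$. If $\gamma_i\notin\Gamma$, any $e'\in B$ satisfies $v(e-e')>\gamma_i$. So $v_{e,\gamma}=v_{e',\gamma}$ for $\gamma$ just above $\gamma_i$, and $P_i(e)=P_i(e')$.
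\end{proof}

\begin{theorem}\label{Thm:Principal}
A fractional ideal $I$ of $R$ is principal if and only if $\deg_B(I)=0$ for every full ball $B$.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma \ref{Lem:Degree}. Suppose that it holds. Multiplying $I$ by an element of $K(x)^\times$ does not change the maps $\Phi_B$. So we may assume that $I=(f_1,\dots,f_m)$, with $\mathbf f$ as in Lemma \ref{Lem:Tree}. By induction on $i$, we construct $\mathbf r\in R^m$ such that, for all $e,e'\in E$,
\[
\overline{\mathbf r(e)}\cdot P_i(e)\neq0,\qquad\text{and}\qquad\overline{\mathbf r(e)}=\overline{\mathbf r(e')}\ \text{ if }v(e-e')>\gamma_i.
\]
For $i=0$, where $\gamma_0=-\infty$, a constant vector works.

Suppose that $\mathbf r$ works for $i-1$. Let $B=\{e\mid v(e-a)\geq\gamma_i\}$ be one of the sets in Lemma \ref{Lem:Tree}(2) that meets $E$. Since $\gamma_i>\gamma_{i-1}$, the residue of $\mathbf r$ has a constant value $\lambda_0$ on $E\cap B$. We define a correction $\mathbf r_B\in R^m$.

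If $\gamma_i\in\Gamma$, then $\lambda_0\cdot\Phi_B(\infty)\neq0$. Apply Lemma \ref{Lem:OneBall} to $\Phi_B$, and let $\mathbf r_B$ realize $\lambda-\lambda_0$.

If $\gamma_i\notin\Gamma$, choose an integer $l\geq1$ and $c\in K$ with $v(c)=l\gamma_i$. The function $\chi=c/((x-a)^l+c)$ lies in $R$, with residue $1$ on $B$ and $0$ outside $B$. Choose $\lambda\in k^m$ with $\lambda\cdot P_i\neq0$ on $B$, and let $\mathbf r_B$ be $\chi$ times a lift of $\lambda-\lambda_0$.

In both cases the residue of $\mathbf r_B$ vanishes outside $B$, and it agrees at $e$ and $e'$ when $v(e-e')>\gamma_i$. The sets $B$ are pairwise disjoint. Hence $\mathbf r+\sum_B\mathbf r_B$ works for $i$.

Take $i=n$ and put $\rho=\mathbf r\cdot\mathbf f\in I$. Then $v(\rho(e))=v(\mathbf f(e))<\infty$ for every $e\in E$. So each $f_j/\rho$ lies in $R$, and $I=\rho R$.
\end{proof}

We can now classify the rings $\IntR(E,V)$.

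\begin{theorem}\label{Thm:Local}
Let $V$ be a valuation domain that is not a field, let $E\subseteq K$ be nonempty, and let $R=\IntR(E,V)$.
\begin{enumerate}
\item $R$ is a Pr\"ufer domain with field of fractions $K(x)$ if and only if $k$ is not algebraically closed or no ball is full.
\item $R$ is a B\'ezout domain with field of fractions $K(x)$ if and only if $d=1$ or no ball is full.
\item If $k$ is algebraically closed, then $\Pic(R)=0$. Otherwise the degrees give an isomorphism
\[
\Pic(R)\cong\bigoplus_{B\text{ full}}\Z/d\Z,
\]
and the summand belonging to $B=a+cV$ is generated by the class of $(x-a,c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $B=a+cV$, the function $(x-a)/c$ has a transcendental residue at $v_B$ and at no other monomial valuation. So if $B$ is full, then $(x-a,c)$ has degree $1$ at $B$ and degree $0$ at every other full ball. Together with Theorem \ref{Thm:Principal}, this proves (2).

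Let $d\neq0$. For every fractional ideal $I$, all degrees of $I^d$ vanish. So $I^d$ is principal, and $I$ is invertible. By Lemmas \ref{Lem:Degree} and \ref{Lem:Tree}, the degrees define a homomorphism from $\Pic(R)$ to the direct sum. It is injective by Theorem \ref{Thm:Principal} and surjective by the previous paragraph.

Let $d=0$. The degrees are now nonnegative integers. They are additive, so they vanish on invertible ideals, which are therefore principal. If $a+cV$ is full, then $(x-a,c)$ is not invertible. If no ball is full, then (2) applies.
\end{proof}

\begin{corollary}\label{Cor:Whole}
Suppose that $\m$ is not principal and $d>1$. Then $\Pic(\IntR(V))$ is a vector space over $\Z/d\Z$. A basis is given by the ideals $(x-a,c)$, one for each ball $a+cV\subsetneq V$.
\end{corollary}

\begin{proof}
When $E=V$ and $\m$ is not principal, every ball strictly inside $V$ is full. No other ball is approached from $\infty$. Now apply Theorem \ref{Thm:Local}. The same description of the full balls gives Theorem \ref{Thm:Known}.
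\end{proof}

\begin{example}\label{Ex:Union}
Suppose that $k$ is infinite and $\m$ is not principal. Let $S\subseteq V$ be a set of representatives for $k$, and let $T\subseteq\m$ contain exactly one element of each positive value. Put
\[
E_1=\{s+t\mid s\in S,\ t\in T\},\qquad E_2=\{1/t\mid t\in T\}.
\]
At any ball other than $V$, the set $E_1\cup E_2$ meets at most three directions. The set $E_1$ approaches $V$ from exactly the finite directions, and $E_2$ approaches it only from $\infty$. So $\IntR(E_1,V)$ and $\IntR(E_2,V)$ are B\'ezout, while $E_1\cup E_2$ has exactly one full ball. If $k$ is algebraically closed, then $\IntR(E_1\cup E_2,V)$ is not Pr\"ufer; it differs from $V$ by the proof of Lemma \ref{Lem:OneBall}. If $k$ is real closed, its Picard group is $\Z/2\Z$.
\end{example}

\subsection{The maximal ideals of $\IntR(E,V)$}

Theorem \ref{Thm:Principal} is also useful when $R$ is not Pr\"ufer. A ring of integer-valued functions has the \textbf{Skolem property} if a finitely generated ideal whose values at each point generate the unit ideal is itself the unit ideal. This property was studied for rational functions in \cite{CL,Liu23}, and its connection with ultrafilters is taken from \cite{Liu23}.

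\begin{corollary}
For all $V$ and $E$, the ring $R=\IntR(E,V)$ has the Skolem property. Every maximal ideal of $R$ has the form
\[
\big\{\varphi\in R\ \big|\ \{e\in E\mid\varphi(e)\in\m\}\in\mathcal U\big\}
\]
for an ultrafilter $\mathcal U$ on $E$.
\end{corollary}

\begin{proof}
Let $I=(\varphi_1,\dots,\varphi_m)\subseteq R$ satisfy $\min_i v(\varphi_i(e))=0$ for all $e\in E$. Let $B$ be full, and let $\xi$ be a direction. Apply Lemma \ref{Lem:Slope} to a point $e\in E$ with $v(y_\xi(e))$ positive and small. It shows that some $\varphi_i$ has $v_B(\varphi_i)=0$ and $\ord_\xi(\varphi_i)=0$, and that no $\bar\varphi_i$ has a pole at $\xi$. So $\deg_B(I)=0$ by \eqref{Eq:Degree}. Thus $I$ is principal. Its generator takes unit values on $E$, so $I=R$.

For a maximal ideal $M$, the sets $\{e\in E\mid\varphi(e)\in\m\}$ with $\varphi\in M$ therefore have the finite intersection property. An ultrafilter containing them defines a proper ideal that contains $M$, and hence equals $M$.
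\end{proof}

\section{Integer-valued rational functions on subsets over Pr\"ufer domains}

In this section, $D$ is a Pr\"ufer domain with field of fractions $K$. Then $\Db$ is Pr\"ufer \cite[Theorem 22.3]{Gilmer}. For a prime $\p$ of $\Db$, we write $V=\Db_\p$ and let $v$ be its valuation. The value group of $V$ is divisible and its residue field is algebraically closed. We allow $\p=0$.

The Pr\"ufer property of $\IntR(E,D)$ cannot be read off from the rings $\IntR(E,D_\m)$ \cite[Section 3]{Liu22}. We therefore work with all maximal ideals at once. It costs nothing to treat an arbitrary ring $R$ that contains $D$, is contained in $K(x)$, and is integrally closed in $K(x)$. Let $\Rb$ be its integral closure in $\Kb(x)$, and fix any set $Z$ of valuation rings of $\Kb(x)$ whose intersection is $\Rb$.

\begin{lemma}\label{Lem:Closure}
The ring $R$ is Pr\"ufer with field of fractions $K(x)$ if and only if $\Rb$ is Pr\"ufer with field of fractions $\Kb(x)$. If $R=\IntR(E,D)$, then $\Rb=\IntR(E,\Db)$. If $R=\Int(E,D)$, then $\Rb=\Int(E,\Db)$.
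\end{lemma}

\begin{proof}
An integrally closed domain is Pr\"ufer if and only if its integral closure in an algebraic extension of its field of fractions is Pr\"ufer \cite[Theorems 22.3 and 22.4]{Gilmer}. Also, $R$ contains a nonconstant function if and only if $\Rb$ does. This proves the first assertion.

The ring $\IntR(E,\Db)$ is integrally closed in $\Kb(x)$. Since $E\subseteq K$, it is stable under the automorphisms of $\Kb$ over $K$. So the minimal polynomial over $K(x)$ of each of its elements has coefficients in $\IntR(E,\Db)\cap K(x)=\IntR(E,D)$. The same argument applies to polynomials.
\end{proof}

\begin{definition}
A \textbf{coordinate} is an element $z$ with $\Kb(z)=\Kb(x)$. A \textbf{Gauss ring over $\p$} is a valuation ring of the form $V(z)=V[z]_{\p V[z]}$, where $z$ is a coordinate. We then call $z$ a \textbf{coordinate of} this ring. An element of $V(z)$ has \textbf{nonconstant residue} if its residue does not lie in the residue field of $V$.
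\end{definition}

The coordinates of $V(z)$ are the images of $z$ under the fractional linear action of $\mathrm{GL}_2(V)$. The following fact is standard, and we include the short proof.

\begin{lemma}\label{Lem:Gauss}
Let $U$ be a valuation ring of a rational function field $\Kb(t)$ with $U\cap\Kb=V$. If the residue field of $U$ is transcendental over that of $V$, then $U=V((t-a)/c)$ for some $a\in\Kb$ and $c\in\Kb^\times$.
\end{lemma}

\begin{proof}
Let $\varphi\in U$ have transcendental residue. Then $U\cap\Kb(\varphi)=V(\varphi)$ has the same value group as $V$. This group is divisible and has finite index in the value group of $U$, so the two are equal. We can therefore write $\varphi$ as a unit of $V$ times a product of integer powers of units $(t-a)/c$ of $U$. One of these has nonconstant, and hence transcendental, residue. It is the required coordinate.
\end{proof}

Thus the Gauss rings over $\p$ correspond to the balls of $V$. Residually transcendental valuations are the familiar obstruction to the Pr\"ufer property; see \cite{LT,Peruginelli} for polynomials, and \cite{Olberding} for a related geometric criterion. Our task is to decide from $Z$ when this obstruction occurs.

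\begin{definition}\label{Def:Admissible}
A coordinate $z$ is \textbf{admissible at $\p$} if there are $s\in\Db\setminus\p$, an integer $n\geq1$, and nonzero $b_1,\dots,b_r\in\p V$, with $r\geq0$, such that every $W\in Z$ contains at least one of
\[
sz,\qquad s\,\frac{(1-b_1z)^n}{b_1},\quad\dots,\quad s\,\frac{(1-b_rz)^n}{b_r}.
\]
\end{definition}

Informally, $z$ is integral on $Z$ near $\p$, except for clusters around the finitely many points $1/b_j$. In the tree picture of the line over a valued field \cite{Berkovich}, the path from $V(z)$ to the pole of $z$ avoids $Z$. The next lemma is an explicit form of Runge approximation in this situation.

\begin{lemma}\label{Lem:Runge}
If $z$ is admissible at $\p$, then some element of $\Rb\cap V[z]$ has nonconstant residue in $V(z)$.
\end{lemma}

\begin{proof}
Order the $b_j$ so that $v(b_1)\leq\dots\leq v(b_r)$. Put $y_0=z$ and $y_j=(1-b_jz)^n/b_j$. Define integers recursively by $N_j=1+m_1+\dots+m_{j-1}$ and $m_j=nN_j$, and set
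\[
f=z\prod_{j=1}^r(1-b_jz)^{m_j}\in V[z].
\]
The residue of $f$ is that of $z$.

Fix $j\geq1$ and put $u=1-b_jz$. The ring $V[u]$ contains $b_jz$. It therefore contains $b_j(1-b_iz)$ for $i<j$, and it contains $1-b_iz$ for $i>j$. Hence $b_j^{N_j}f\in u^{nN_j}V[u]$, that is, $f\in y_j^{N_j}V[u]$. Since $u^n=b_jy_j$, the element $f$ is integral over $V[y_j]$. This also holds for $j=0$.

Now $V[y_j]$ is the localization of $\Db[sy_j]$ at $\Db\setminus\p$. So there is $s'\in\Db\setminus\p$ such that $s'f$ is integral over $\Db[sy_j]$ for every $j\geq 0$. Each $W\in Z$ contains one of these rings, so $s'f\in\Rb$.
\end{proof}

The converse takes two steps. The first produces a function with nonconstant residue, even at a Gauss ring that does not contain $\Rb$.

\begin{lemma}\label{Lem:Nonconstant}
Suppose that $\Rb$ is Pr\"ufer with field of fractions $\Kb(x)$. For every Gauss ring $U=V(y)$, some element of $\Rb\cap U$ has nonconstant residue.
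\end{lemma}

\begin{proof}
Let $M$ be the maximal ideal of $U$. Since $(1,y)$ is invertible, there are $\alpha$ and $\mu$ with $\alpha+\mu y=1$ and $\alpha,\alpha y,\mu,\mu y\in\Rb$. Suppose that $\theta$ and $\theta y$ both lie in $\Kb+M$, say $\theta-a\in M$ and $\theta y-a'\in M$. Then $ay-a'\in M$, so $v(a)>0$ and $\theta\in M$. This cannot happen for both $\theta=\alpha$ and $\theta=\mu$. Hence there is $\varphi\in\Rb$ with $\varphi\notin\Kb+M$.

The extension $\Kb(x)/\Kb(\varphi)$ is finite, so Lemma \ref{Lem:Gauss} applies to $U\cap\Kb(\varphi)$. It gives $a$ and $c$ such that $\psi_0=(\varphi-a)/c$ has nonconstant residue. We have $v(c)\leq0$ because $\varphi-a\notin M$. If $a/c\in V$, put $\psi=\psi_0$. Otherwise $v(a)<v(c)\leq0$, and we put
\[
\psi=\psi_0\Big(1+\frac ca\,\psi_0\Big)=\frac{\varphi}{c}\Big(\frac{\varphi}{a}-1\Big).
\]
In both cases $\psi$ lies in $V[\varphi]$ and has the same residue as $\psi_0$. A multiple of $\psi$ by an element of $\Db\setminus\p$ lies in $\Db[\varphi]\subseteq\Rb$.
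\end{proof}

The second step selects one pole of this function.

\begin{lemma}\label{Lem:Pole}
Let $\nu\colon\p V\to\Z$ have finite support and positive total sum. Then there is $\beta$ in the support of $\nu$ such that
\[
\sum_{v(a-\beta)>\gamma}\nu(a)\geq1\qquad\text{for every $\gamma\geq0$ in the value group.}
\]
\end{lemma}

\begin{proof}
We use induction on the size of the support $S$. The case of one point is clear. Otherwise, let $\gamma_1$ be the least value of a difference of two points of $S$. The relation $v(a-a')>\gamma_1$ divides $S$ into at least two classes, and one class has positive sum. Choose $\beta$ by applying the induction hypothesis to the restriction of $\nu$ to that class. For $\gamma\geq\gamma_1$, the sum involves only that class. For $\gamma<\gamma_1$, it is the total sum.
\end{proof}

\begin{proposition}\label{Prop:Admissible}
Let $U$ be a Gauss ring over $\p$, and suppose that $\psi\in\Rb\cap U$ has nonconstant residue. Then $U$ has a coordinate that is admissible at $\p$.
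\end{proposition}

\begin{proof}
The residue of $\psi$ has a pole. Choose a coordinate $y$ of $U$ such that this pole is at $\bar y=0$. For $a\in\p V$, let $\nu(a)$ be the negative of the order of $\psi$ at $y=a$. Factoring $\psi$ shows that the sum of $\nu$ is the order of the pole of the residue at $0$, which is positive. Choose $\beta$ by Lemma \ref{Lem:Pole}, and put $z=1/(y-\beta)$. This is a coordinate of $U$. Factor
\[
\psi=\lambda\prod_{a\in V}(z-a)^{e_a}\prod_{0\neq b\in\p V}(1-bz)^{e_b},
\]
where $\lambda\in V^\times$ and the exponents are integers, almost all zero. Let $\gamma_1<\dots<\gamma_l$ be the values $v(b)$ with $e_b\neq0$, and put $\gamma_0=0$. The divisor of $\psi$ has degree zero, so the choice of $\beta$ gives
\[
S_i:=\sum_a e_a+\sum_{v(b)\leq\gamma_i}e_b\ \geq\ 1\qquad(0\leq i\leq l).
\]
Let $b_1,\dots,b_r$ be the elements $b$ with $e_b>0$, and choose $n\geq1$ with $n\geq\sum_j e_{b_j}$. Put $y_0=z$ and $y_j=(1-b_jz)^n/b_j$.

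We claim that every valuation ring of $\Kb(x)$ containing $V[\psi]$ contains some $y_j$. Let $u$ be its valuation. We may assume that $u(z)=-\delta<0$. Then $u(z-a)=-\delta$ for $a\in V$, and
\[
u(1-bz)=\min(\delta,u(b))-\delta+\varepsilon_b,
\]
where $\varepsilon_b\geq0$, and $\varepsilon_b=0$ unless $u(b)=\delta$. For $1\leq i\leq l$, put $\delta_i=\min(\delta,u(b))$, where $v(b)=\gamma_i$. Put also $\delta_0=0$ and $\delta_{l+1}=\delta$. Since $u$ is nonnegative on $V$, the $\delta_i$ are well defined and nondecreasing. With $S_{-1}=0$, summation by parts gives
\begin{align*}
0\leq u(\psi)&=-\sum_{i=0}^l(S_i-S_{i-1})(\delta-\delta_i)+\sum_b e_b\varepsilon_b\\
&=-\sum_{i=0}^lS_i(\delta_{i+1}-\delta_i)+\sum_b e_b\varepsilon_b
\ \leq\ -\delta+\sum_{j=1}^r e_{b_j}\varepsilon_{b_j}.
\end{align*}
So $n\varepsilon_{b_j}\geq\delta>0$ for some $j$. For this $j$ we have $u(b_j)=\delta$ and $u(1-b_jz)=\varepsilon_{b_j}$. Hence $u(y_j)\geq0$, which proves the claim.

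By the claim, $y_0^{-1},\dots,y_r^{-1}$ generate the unit ideal of $V[\psi,y_0^{-1},\dots,y_r^{-1}]$. Otherwise some valuation ring containing this ring would have all of them in its maximal ideal. Clearing denominators, we obtain $s\in\Db\setminus\p$ with
\[
s=\sum_j g_j\,y_j^{-1},\qquad g_j\in\Db[\psi,y_0^{-1},\dots,y_r^{-1}].
\]
Let $W\in Z$, so that $W\supseteq\Db[\psi]$. If $W$ contains some $y_j$, then it contains $sy_j$. If not, then it contains all $y_j^{-1}$ and all $g_j$. In that case $s\in y_j^{-1}W$ for the index $j$ at which $y_j^{-1}$ has least value, and again $sy_j\in W$. Thus $z$ is admissible.
\end{proof}

\begin{theorem}\label{Thm:General}
Let $D$ be a Pr\"ufer domain, and let $R$ be a ring between $D$ and $K(x)$ that is integrally closed in $K(x)$. Let $Z$ be a set of valuation rings of $\Kb(x)$ with intersection $\Rb$. The following are equivalent.
\begin{enumerate}
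\item $R$ is a Pr\"ufer domain with field of fractions $K(x)$.
\item For every prime $\p$ of $\Db$, every Gauss ring over $\p$ has a coordinate that is admissible at $\p$.
\item In every Gauss ring that contains $\Rb$, some element of $\Rb$ has nonconstant residue.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{Lem:Closure}, we may replace $R$ by $\Rb$ in (1). Then (1) implies (2) by Lemma \ref{Lem:Nonconstant} and Proposition \ref{Prop:Admissible}, and (2) implies (3) by Lemma \ref{Lem:Runge}.

Assume (3). The Gauss ring over $\p=0$ is $\Kb(x)$, so $\Rb$ contains a nonconstant function. Its field of fractions is therefore $\Kb(x)$. Suppose that $\Rb_P$ is not a valuation ring for some prime $P$, and choose $\varphi$ with $\varphi,\varphi^{-1}\notin\Rb_P$. If an element of the field of fractions of an integrally closed local domain is a root of a polynomial with a unit coefficient, then it or its inverse lies in the domain \cite[Theorem 67]{Kaplansky}. Hence $\Rb_P[\varphi]/P\Rb_P[\varphi]$ is a polynomial ring over the residue field $\kappa(P)$.

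Choose a valuation ring $U$ of $\Kb(x)$ that dominates the localization of $\Rb_P[\varphi]$ at $P\Rb_P[\varphi]$. The residue of $\varphi$ in $U$ is transcendental over $\kappa(P)$. Since $\Db$ is Pr\"ufer, $U\cap\Kb=\Db_\p$, where $\p=P\cap\Db$. By Lemma \ref{Lem:Gauss}, $U$ is a Gauss ring, so its residue field has transcendence degree one over $\kappa(\p)$. But (3) says that $\kappa(P)$ is already transcendental over $\kappa(\p)$. This contradiction proves (1).
\end{proof}

For $e\in E$ and a maximal ideal $\n$ of $\Db$, let
\[
W_{\n,e}=\{\varphi\in\Kb(x)\mid\varphi(e)\in\Db_\n\}.
\]
These are valuation rings, and their intersection is $\IntR(E,\Db)$. Taking them for $Z$, and using Remark \ref{Rem:Trivial} and Lemmas \ref{Lem:Closure} and \ref{Lem:Gauss}, we obtain the classification for rational functions.

\begin{theorem}\label{Thm:Rational}
Let $D$ be any domain and $E$ a nonempty subset of its field of fractions $K$. Then $\IntR(E,D)$ is a Pr\"ufer domain with field of fractions $K(x)$ if and only if $D$ is Pr\"ufer and the following holds.

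For every prime $\p$ of $\Db$ and every ball $a+c\Db_\p$, there are
\begin{itemize}
\item an image $z$ of $(x-a)/c$ under $\mathrm{GL}_2(\Db_\p)$ that has no pole in $E$,
\item an element $s\in\Db\setminus\p$ and an integer $n\geq1$, and
\item finitely many nonzero elements $b_j\in\p\Db_\p$,
\end{itemize}
such that, for every $e\in E$ and every maximal ideal $\n$ of $\Db$, either $s\,z(e)\in\Db_\n$ or $s\,(1-b_jz(e))^n\in b_j\Db_\n$ for some $j$.
\end{theorem}

\subsection{When $\Int(E,D)$ is a Pr\"ufer domain}

For polynomials, the pole of $z$ must be $\infty$. The exponent $n$ can then be eliminated as well, and only the finite covers of Definition \ref{Def:Cover} remain.

\begin{theorem}\label{Thm:Polynomials}
Let $D$ be any domain and $E$ a nonempty subset of $D$. Then $\Int(E,D)$ is a Pr\"ufer domain if and only if $D$ is Pr\"ufer and the following holds.

For every nonzero prime $\p$ of $\Db$ and every ball $B$ of $\Db_\p$, there is a finite cover $(a_j,c_j)$ of $E$ such that no ball $a_j+c_j\Db_\p$ contains $B$.
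\end{theorem}

\begin{proof}
We may assume that $D$ is Pr\"ufer. Let $R=\Int(E,D)$. Let $Z$ consist of the rings $W_{\n,e}$ and the rings $\Kb[x]_{(x-\beta)}$ for $\beta\in\Kb$. Its intersection is $\Rb=\Int(E,\Db)$, which contains $x$.

Suppose that $R$ is Pr\"ufer, and let $B$ be a ball of $V=\Db_\p$ with $\p\neq0$. Choose a ball $B'=a+cV$ strictly inside $B$. By Theorem \ref{Thm:General}, the ring $V((x-a)/c)$ has an admissible coordinate $z$. The pole of $z$ is not a point $\beta\in\Kb$, since $\Kb[x]_{(x-\beta)}$ would then contain none of the functions in Definition \ref{Def:Admissible}. So $z$ is a polynomial of degree one in $x$, and $B'=\{e\in\Kb\mid z(e)\in V\}$.

Choose $\sigma_j\in\Kb$ with $\sigma_j^n=s/b_j$. For each $e\in E$ and each $\n$, one of the linear polynomials $sz$ and $\sigma_j(1-b_jz)$ has its value at $e$ in $\Db_\n$. So these polynomials define a finite cover of $E$. At $\p$, the first one defines the ball $B'$. On the ball defined by $\sigma_j(1-b_jz)$ we have $1-b_jz\in\p V$, so this ball is disjoint from $B'$. None of these balls contains $B$.

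Conversely, assume the covering condition. We verify (3) of Theorem \ref{Thm:General}. It holds for $\p=0$ because $x\in\Rb$. We show that no Gauss ring over a nonzero prime $\p$ contains $\Rb$.

Suppose that $\Rb\subseteq V(y)$, where $y=(x-a)/c$. Then $\Rb\subseteq V[y]$, and $a,c\in V$ because $x\in\Rb$. Choose a nonzero $\sigma\in c\,\p V$, and put
\[
\tau=c\sigma,\qquad z=(x-a)/\tau.
\]
Let $\p'$ be the prime of $\Db$ corresponding to the radical of $\sigma V$, and let $V'=\Db_{\p'}$. Since $\sigma^2\in\tau V\subseteq\sigma V$, the maximal ideal of $V'$ is the radical of $\tau V'$. Since $y=\sigma z$, every element of $\Rb$ has constant residue in $V'(z)$. By Lemma \ref{Lem:Runge}, we reach a contradiction if $z$ is admissible at $\p'$.

Choose a finite cover $(a_j,c_j)$ in which no ball $B_j=a_j+c_jV'$ contains $B=a+\tau V'$. Put $t_j=(x-a_j)/c_j$. Two balls are either nested or disjoint. If $B_j\subseteq B$, then $z\in V'[t_j]$. Otherwise $B_j$ is disjoint from $B$. Let $b_j=1/z(a_j)$. Disjointness means that
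\[
1-b_jz=\varepsilon_jt_j\qquad\text{with }b_j,\varepsilon_j\in\p'V'\setminus\{0\}.
\]
There are now two cases.
\begin{itemize}
\item If $\tau\in b_jV'$, then $\varepsilon_j^n\in b_jV'$ for all large $n$. Hence $(1-b_jz)^n/b_j\in V'[t_j]$.
\item Otherwise $b_j/\tau\in\p'V'$. The identity $1=\varepsilon_jt_j+(b_j/\tau)(x-a)$ shows that $V'[x,t_j]$ contains the inverse of a nonzero element of $\p'V'$. It then contains $1/\tau$, and hence $z$.
\end{itemize}
Thus, for one large $n$, each ring $V'[x,t_j]$ contains $z$ or $(1-b_jz)^n/b_j$. For a suitable $s\in\Db\setminus\p'$, each ring $\Db[x,t_j]$ contains $s$ times that element. Every $W_{\n,e}$ contains one of the rings $\Db[x,t_j]$, and every $\Kb[x]_{(x-\beta)}$ contains $sz$. So $z$ is admissible at $\p'$.
\end{proof}

The next consequence fails for rational functions, by Example \ref{Ex:Union}.

\begin{corollary}
Let $E_1$ and $E_2$ be nonempty subsets of a domain $D$. Then $\Int(E_1\cup E_2,D)$ is Pr\"ufer if and only if $\Int(E_1,D)$ and $\Int(E_2,D)$ are both Pr\"ufer.
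\end{corollary}

\begin{proof}
A finite cover of the union covers each part, and finite covers of the two parts together cover the union.
\end{proof}

We close with two examples that place earlier results within the criterion.

\begin{example}
Let $D$ be Pr\"ufer, and suppose that $E\subseteq D$ meets only finitely many classes modulo each nonzero $t\in D$. Given a ball $a+c\Db_\p$ with $\p\neq0$, choose a nonzero $t\in D$ with $v(t)>v(c)$. The classes modulo $t$ give a finite cover whose balls are too small to contain $a+c\Db_\p$. So $\Int(E,D)$ is Pr\"ufer. For a valuation domain, this is the theorem on precompact sets of \cite{CCL}.
\end{example}

\begin{example}
The member of a cover that contains a given point may vary with the maximal ideal. Let $D$ be the ring of all algebraic integers, and let $E$ be the set of those of degree at most $n$. Fix a rational prime $p$ and an integer $l\geq1$. Choose finitely many monic polynomials in $\Z[x]$ that represent all monic polynomials of degree $n$ modulo $p^{ln}$.

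For each $e\in E$, one of them satisfies $g(e)\in p^{ln}D$. At each maximal ideal, $p^l$ then divides $e-\alpha$ for some root $\alpha$ of $g$. So the pairs $(\alpha,p^l)$ form a finite cover of $E$. For large $l$, none of its balls contains a given ball at a prime over $p$. Hence $\Int(E,D)$ is Pr\"ufer. Compare the corresponding theorem for rational coefficients in \cite{LW12}.
\end{example}

\end{document}
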